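\documentclass[10pt]{amsart}
\usepackage[letterpaper,textwidth=6.15in,textheight=8.65in,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
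\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\fV}{\mathfrak V}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\hA}{\widehat{\mathsf A}}
\newcommand{\hB}{\widehat{\mathsf B}}
\newcommand{\hC}{\widehat{\mathcal C}}
\newcommand{\hD}{\widehat{\mathcal D}}
\newcommand{\hP}{\widehat{\mathcal P}}
\newcommand{\Db}{\mathrm D^b}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Knum}{K_{\mathrm{num}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\title[Stability conditions on Artin stacks]
{Stability conditions on twisted derived categories of Artin stacks: Existence and full numerical support}
\author{Claude}
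\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\XX$ be a quotient stack over an arbitrary field with a projective good moduli space, and let $\cA$ be a coherent algebra on $\XX$.
We prove that $\Db(\XX,\cA)$ carries a locally finite Bridgeland stability condition with a mass--Hom bound and full numerical support.
The stack may have arbitrary singularities and stabilizers of positive dimension.
Its numerical Grothendieck group may have infinite rank, and the support property refers to a norm on this group.
The case of an Azumaya algebra on a smooth projective variety is a theorem of Zhirui Li.
For Azumaya algebras on smooth stacks over an algebraically closed field of characteristic zero, we show that the central charge can be taken in $\Z[i]$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Stability conditions on triangulated categories were defined by Bridgeland \cite{Bri}.
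Their existence on all smooth complex projective varieties was proved by Chunyi Li \cite{CLi} in January 2026.
In July 2026, Li et al.\ \cite{LLLMPSZ} treated projective schemes over any field and projective families, and established the mass--Hom bounds predicted in \cite{HLR} for the resulting stability conditions.
Cheng \cite{Cheng} deduced the full numerical support property from these bounds.

The existence problem for twisted varieties and for Deligne--Mumford stacks was posed in \cite[Section~1.7]{LLLMPSZ}.
In November 2026, Zhirui Li \cite[Theorem~1.1]{ZLi} settled the twisted case: if $X$ is smooth and projective over a field and $\alpha\in\operatorname{Br}(X)$, then $\Db(X,\alpha)$ has a stability condition with full numerical support.
Over $\C$, the corresponding moduli spaces are projective by \cite{NTT}.
Stability conditions have also been constructed on hypersurface categories \cite{ALT}.
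Earlier results for stacks include quotients by finite groups preserving a stability condition \cite{Pol,MMS} and Kleinian orbisurfaces \cite{LR}.

Twisted derived categories are the simplest part of a larger class coming from moduli theory.
A moduli stack of stable sheaves is a $\mathbb G_m$-gerbe over its moduli space $M$, and its derived category is a sum of twisted categories $\Db(M,\alpha^w)$.
Once strictly semistable sheaves occur, the dimension of the stabilizers jumps, and the stack is often singular.
We prove the existence theorem in this generality.

By a \emph{quotient stack} we mean $[Y/\GL_r]$, where $Y$ is a separated scheme of finite type over a field $k$.
For an associative $\OO_\XX$-algebra $\cA$ which is coherent as a sheaf, $\Db(\XX,\cA)$ denotes the bounded derived category of coherent left $\cA$-modules.

\begin{theorem}\label{thm:main}
Let $\XX$ be a quotient stack over an arbitrary field which has a projective good moduli space, and let $\cA$ be a coherent $\OO_\XX$-algebra.
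Then $\Db(\XX,\cA)$ admits a locally finite Bridgeland stability condition which satisfies a mass--Hom bound and has full numerical support, in the sense of Definition~\ref{def:support}.
In particular, this holds for $\Db(\XX,\alpha)$ for every class $\alpha$ of an Azumaya algebra on $\XX$.
\end{theorem}

When the numerical Grothendieck group has finite rank, Definition~\ref{def:support} gives the usual full support property, so Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{ZLi}.
In characteristic zero, the theorem applies to $[Y^{\mathrm{ss}}/G]$ for every action of a reductive group $G$ on a polarized projective scheme $Y$.
For instance, it applies to the stack of Gieseker semistable sheaves with fixed Hilbert polynomial on any polarized projective scheme.
For such stacks the numerical Grothendieck group usually has infinite rank.
In the smooth case the central charge can nevertheless be made discrete.

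\begin{theorem}\label{thm:smooth}
In Theorem~\ref{thm:main}, suppose that $k$ is algebraically closed of characteristic zero, $\XX$ is smooth and $\cA$ is Azumaya.
Then the stability condition can be chosen with central charge taking values in $\Z[i]$.
\end{theorem}

Let us describe the proof of Theorem~\ref{thm:main}.
Embed the good moduli space in $\PP^n$, and let $\pi:\XX\to\PP^n$ be the resulting map.
The argument of \cite{ZLi} transports one stability condition along one conservative functor.
Here the available functors are $U_V=\pi_*(V^\vee\otimes-)$ for vector bundles $V$, and in general none of them is conservative.
On $[\mathbb A^1/\mathbb G_m]$, for example, $U_V$ sees only finitely many weights of a graded $k[x]$-module.

We therefore use infinitely many \emph{levels}.
The $j$-th level consists of a bundle $V_j$ and a stability condition $(Z_j,\cP_j)$ on $\PP^n$, whose phases are shifted by an amount linear in $j$.
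Writing $U_j=U_{V_j}$, we consider the $t$-structures with coaisles
\[
\{E:\ U_jE\in\cP_j(\le c)\text{ for all }j\}.
\]
The main difficulty is that a truncation at one level creates new homology at the next, so that the process need not stop.
Lemma~\ref{lem:apriori} bounds everything that can be created by the levels $0,\dots,j$, independently of all later choices.
We then choose level $j+1$ so that these objects have phases in a narrow range.
As the shifts alternate between integers and half-integers, each cut misses this range for every second $j$, and the process stops at such a level (Proposition~\ref{prop:stop}).
This yields coherent truncations and a locally finite slicing.
A series $W=\sum_j\eta_jZ_j\circ U_j$ with rapidly decreasing weights is almost compatible with this slicing, and a calibration finishes the proof.

Several tools are borrowed.
Inducing $t$-structures through quasi-coherent categories goes back to Polishchuk \cite{Pol}.
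From \cite{ZLi} we take the use of a noetherian heart to absorb a small phase error, the passage from cuts to a slicing, and the idea of calibrating that slicing as in \cite[Section~7]{Bri}.
Shifting along a filtration is in the spirit of perverse $t$-structures \cite{BBD,AB}.
The new points are the recursive choice of levels, the termination argument, and the construction of the central charge.
Theorem~\ref{thm:smooth} follows from the case of one level and the semiorthogonal decomposition of \v Spenko--Van den Bergh \cite{SV}, which requires smoothness.

\begin{remark}\label{rem:scope}
By \cite[Theorem~7.1]{Bri}, every small continuous deformation of the central charge in Theorem~\ref{thm:main} lifts to a stability condition.
In particular, one can deform in the direction of every Euler functional.
On the other hand, the weights $\eta_j$ tend to zero, so the masses of semistable objects need not be bounded below.
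For singular $\XX$ with numerical group of infinite rank, we do not prove that there is a stability condition supported on a lattice of finite rank.
Theorem~\ref{thm:smooth} gives this in the smooth case.
We make no claim about geometricity.
\end{remark}

\section{Preliminaries}

Throughout, $\XX=[Y/\GL_r]$ and $\cA$ are as in Theorem~\ref{thm:main}.
We let $\pi:\XX\to\PP=\PP^n_k$, $n\ge1$, be the good moduli map followed by a closed embedding, and put
\[
\CC=\Db(\PP),\qquad \DD=\Db(\XX,\cA).
\]
These are full subcategories of the derived $\infty$-categories $\hC$ and $\hD$ of the corresponding abelian categories of quasi-coherent modules.
The standard $t$-structures are indexed \emph{homologically}.
Thus $H_i=H^{-i}$, and $\hD_{\ge d}$ consists of the complexes with $H_i=0$ for $i<d$.

\subsection{Stability conditions and numerical support}
We write a $t$-structure as a pair $(\sA,\sB)$ with $\sA[1]\subseteq\sA$ and $\sB=\sA^\perp$.
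The closure of a set of objects of $\hD$ under colimits and extensions is an aisle \cite[Proposition~1.4.4.11]{HA}, said to be \emph{generated} by that set.
A \emph{filtration of length $q$} of $E$ is a sequence $0=F_0\to\dots\to F_q=E$ whose cones, the \emph{factors}, are nonzero.

As in \cite{Bri}, a \emph{stability condition} $\tau=(W,\cR)$ consists of a slicing $\cR$ and a homomorphism $W:K_0\to\C$ with $W(E)\in\R_{>0}e^{i\pi\phi}$ for $0\ne E\in\cR(\phi)$.
It is \emph{locally finite} if, for some $w>0$, the quasi-abelian categories $\cR((a,a+w))$ have finite length.
The mass $m_\tau(E)$ is the sum of $|W|$ over the Harder--Narasimhan (HN) factors of $E$.
It is subadditive on triangles \cite[Proposition~3.3]{Ike}.

Let $\Perf\subseteq\DD$ be the thick subcategory generated by the modules $\cA\otimes V$, where $V$ is a vector bundle.
It equals $\DD$ if $\XX$ is smooth and $\cA$ is Azumaya.
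For $T\in\Perf$ and $E\in\DD$ the number
\[
h(T,E)=\sum_{i\in\Z}\dim_k\Hom(T,E[i])
\]
is finite.
We define $\Knum(\DD)$ as the quotient of $K_0(\DD)$ by the common kernel of the Euler functionals $\chi(T,-)$, $T\in\Perf$.

\begin{definition}\label{def:support}
A stability condition $\tau=(W,\cR)$ on $\DD$ satisfies a \emph{mass--Hom bound} if for every $T\in\Perf$ there is $C_T>0$ with $h(T,E)\le C_Tm_\tau(E)$ for all $E$.
It has \emph{full numerical support} if $W$ factors through $\Knum(\DD)$, and there are a norm on $\Knum(\DD)_\R$ and a constant $C$ such that $W$ and all $\chi(T,-)$ are continuous and
\[
\|[E]\|\le C|W(E)|\qquad\text{for every semistable }E.
\]
\end{definition}

If $\Knum(\DD)$ has finite rank, finitely many Euler functionals embed it in some $\Z^s$, and this is the usual support property on that lattice.
The next lemma is the argument of \cite{Cheng}.

\begin{lemma}\label{lem:cheng}
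If $W$ factors through $\Knum(\DD)$ and $\tau$ satisfies a mass--Hom bound, then $\tau$ has full numerical support.
\end{lemma}

\begin{proof}
Put $\|v\|=\max\{|W(v)|,\ \sup_T|\chi(T,v)|/C_T\}$.
Then $\|[E]\|\le m_\tau(E)$ for every object, so this is a finite seminorm satisfying the required conditions.
Suppose $\|v\|=0$, and write $v=\sum x_iv_i$ with $v_i$ rational classes and $x_i\in\R$ linearly independent over $\Q$.
Then $\chi(T,v_i)=0$ for all $T$ and $i$, so $v=0$.
\end{proof}

\subsection{Adjunctions and cellular approximation}\label{subsec:adj}
The functor $\pi_*$ is exact on quasi-coherent sheaves and preserves coherence \cite[Definition~4.1 and Theorem~4.16]{Alp}.
A vector bundle $V$ on $\XX$ therefore gives an adjunction
\[
L_V:\hC\rightleftarrows\hD:U_V,\qquad L_VF=\cA\otimes V\otimes^{\mathbf L}\mathbf L\pi^*F,\qquad U_VM=\pi_*(V^\vee\otimes M).
\]
Both functors preserve colimits and bounded coherent complexes.
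Moreover, $U_V$ is $t$-exact and $L_V(\hC_{\ge0})\subseteq\hD_{\ge0}$.
By the projection formula, $U_VL_V$ is the derived tensor product with the coherent sheaf $\pi_*(V^\vee\otimes\cA\otimes V)$.

Exhaust $k[\GL_r]$ by an increasing sequence of finite-dimensional subcoalgebras $B_0,B_1,\dots$.
Let $\fV$ be the sequence of vector bundles on $\XX$ associated with the representations $\bigoplus_{i\le e}B_i^\vee$, $e\ge0$.
We write $V\le V'$ for the order of this sequence; in that case $V$ is a summand of $V'$.
A \emph{free module} will mean a module $L_V(\OO(-m)^{\oplus s})$ with $V\in\fV$.

The map $Y\to\PP$ is affine by Serre's criterion, so $\OO(1)$ is ample on $Y$.
Every finite-dimensional representation of $\GL_r$ is a quotient of a sum of copies of some $B_i^\vee$.
Hence every coherent $\cA$-module is a quotient of a free module, in which $m$ can be increased arbitrarily without changing $V$.
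It follows that the compact objects $L_V\OO(p)$, with $V\in\fV$ and $0\le p\le n$, generate $\hD$.
By \cite[Lemma~2.2]{Nee}, they generate $\Perf$ as a thick subcategory.

Fix $V$ and write $L=L_V$, $U=U_V$.
Put $JM=\Cone(LUM\to M)$ and $IM=\operatorname{colim}_sJ^sM$, and define $\Gamma^s$ and $\Gamma$ by the triangles
\[
\Gamma^sM\to M\to J^sM,\qquad \Gamma M\to M\to IM.
\]
All these functors are exact and preserve colimits.

\begin{lemma}\label{lem:tower}
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item One has $IL=0$. If $UM=0$, then $\Gamma M=0$.
\item Suppose $UM\in\hC_{\ge d}$ and $s\ge0$.
The cone of $\Gamma^sM\to\Gamma M$, which is also the fiber of $J^sM\to IM$, lies in the aisle generated by $L(\CC_{\ge d+s})$.
In particular it lies in $\hD_{\ge d+s}$.
\item The object $J^sM$ is an iterated extension of $2^s$ objects $(LU)^tM[t]$ with $0\le t\le s$.
The object $\Gamma^sM$ is an iterated extension of $2^s-1$ objects $(LU)^tM[t-1]$ with $1\le t\le s$.
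\end{enumerate}
\end{lemma}

\begin{proof}
The map $ULUM\to UM$ is split surjective.
Hence $UM\to UJM$ is zero, and $UJM$ is a summand of $ULUM[1]$.
The first fact gives $UI=0$.
Thus $ILF$ is right orthogonal to the image of $L$, from which it is built by colimits, and so it vanishes.
The rest of (1) is clear.
The second fact shows, under the hypothesis of (2), that $UJ^tM\in\hC_{\ge d+t}$.
Since the fiber of $J^tM\to J^{t+1}M$ is $LUJ^tM$, we obtain (2), and also (3) by induction on $s$.
\end{proof}

\subsection{Limited sets}
We need an analogue of Grothendieck's limited families \cite{Gro}.
A set of coherent $\cA$-modules is \emph{limited} if there are free modules $P_0,P_1$ such that every member is the cokernel of a map $P_1\to P_0$.

\begin{lemma}\label{lem:limited}
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item Let $M$ range over a limited set, and fix $V$.
For each $m$, the dimensions of the groups $H^q(\PP,U_VM(m))$ are bounded.
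There is $m_0$ such that these groups vanish for all $q>0$, $m\ge m_0$ and $M$.
\item The kernels, images and cokernels of maps between members of two limited sets form limited sets.
The same holds for extensions and finite unions.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a set \emph{dominated} if its members are quotients of one coherent module, which may be taken free.

\emph{Step 1: The kernels of all maps between two fixed coherent modules are dominated.}
These maps are parametrized by a finite-dimensional affine space.
Consider the universal map over an integral affine locally closed subscheme $S$.
After shrinking $S$, its cokernel is flat over $S$, so its kernel commutes with restriction to points of $S$.
This kernel is coherent on $\XX\times S$, and is therefore a quotient of the pullback of a coherent $\cA$-module on $\XX$.
We conclude by noetherian induction.

By iteration, the members of a limited set have free resolutions whose terms $P_i$ do not depend on the member.
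In particular their first syzygies form a limited set.
Now $\dim H^q(U_VM(m))\le\sum_{i\le n}\dim H^{q+i}(U_VP_i(m))$, and (1) follows.

\emph{Step 2.}
Let $P$ be a fixed free module and let $K$ range over a limited set.
By (1) and adjunction, there is a surjection $P'\to P$ from a free module with $\Ext^1(P',K)=0$ for all $K$.
This has two consequences.
First, modules having a limited submodule with dominated quotient are dominated.
Second, if $M=\operatorname{coker}(P_1\to P_0)$ is limited, then every map $f:P\to M$ lifts to $P'\to P_0$, for a fixed $P'$.
The cokernel of $f$ is that of $P'\oplus P_1\to P_0$, so it is limited.
The kernel of $f$ is a quotient of the kernel of the latter map, so it is dominated.
Thus the image of $f$ is limited.

Let $g:M'\to M$ be a map of limited modules.
Composing with a surjection $P\to M'$, we see that its image and cokernel are limited and that its kernel is dominated.
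The kernel is then the image of a map from a fixed free module to $M'$, hence is limited.
Next let $0\to M'\to M\to M''\to0$ be exact with $M',M''$ limited.
There is a surjection $P\to M$ from a fixed free module, and its kernel is the kernel of $\ker(P\to M'')\to M'$.
That kernel is limited, so $M$ is limited.
Finally, taking cokernels of the zero and identity maps allows us to adjoin $0$ to a limited set, and then direct sums account for unions.
\end{proof}

A set of objects of $\hD$ is \emph{limited} if it is contained in some $\hD_{\ge d}$ and, for each $i$, the modules $H_i$ of its members form a limited set.
Limited sets are preserved by cones and by standard truncations.
Since there are countably many free modules, we can fix limited sets
\[
\cS_0\subseteq\cS_1\subseteq\cdots,\qquad \bigcup_j\cS_j=\DD,
\]
such that the members of $\cS_j$ have homology in degrees $[-j,j]$.

\begin{lemma}\label{lem:cells}
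Let $\cN\subseteq\hD_{\ge d}$ be limited.
There are free modules $P_i$, $i\ge d$, such that $\cN$ lies in the aisle generated by the objects $P_i[i]$.
\end{lemma}

We call $(P_i)_{i\ge d}$ a \emph{sequence of cells} for $\cN$.

\begin{proof}
Choose $P_d=L_V(\OO(-m)^{\oplus s})$ surjecting onto $H_d(N)$ for every $N\in\cN$.
Take $m$ so large that the sheaves $U_VH_{d+t}(N)(m)$, $1\le t\le n$, have no higher cohomology.
Then $\Hom(P_d[d],\tau_{>d}N[1])=0$, so each surjection lifts to a map $P_d[d]\to N$.
The cones form a limited set in $\hD_{\ge d+1}$.
Continuing, we obtain towers $N=N_d\to N_{d+1}\to\cdots$ with fibers $P_i[i]$ and colimit zero.
Hence $N$ is the colimit of the fibers of $N\to N_i$.
\end{proof}

\section{Phase control and generated slicings}

We fix $\eps=\frac1{100}$.

\subsection{Phase control on projective space}
Call a stability condition $\sigma=(Z,\cP)$ on $\CC$ \emph{standard} if $Z$ takes values in $\Q[i]$, if $\OO_x\in\cP(1)$ for every closed point $x$, and if for every $T\in\CC$ there is $C_T$ with $\dim\Hom(T,F)\le C_Tm_\sigma(F)$ for all $F$.
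This notion is invariant under tensoring by line bundles.
We use the following existence result.

\begin{theorem}[\cite{CLi,LLLMPSZ,ZLi}]\label{thm:input}
For every $\eta>0$ and every finite set of integers $m$, there is a standard stability condition with $|\phi^\pm(F(m))-\phi^\pm(F)|<\eta$ for these $m$ and all $0\ne F\in\CC$.
\end{theorem}

The stability conditions and their mass--Hom bound are \cite[Theorems~6.2 and~7.5]{LLLMPSZ}.
The phase estimate is \cite[Lemma~3.1]{ZLi}.
For closed points that are not rational, see the beginning of the proof of \cite[Proposition~5.2]{ZLi}.

Each cut of $\cP$ extends to a $t$-structure $(\hP(>c),\hP(\le c))$ on $\hC=\operatorname{Ind}(\CC)$ by \cite[Proposition~2.13]{AGH}.
Since $Z$ is rational, the heart $\cP((d,d+1])$ is noetherian for a dense set of $d\in\R$, and such a heart is closed under subobjects and quotients in the extended heart \cite[Lemmas~2.7 and~2.8]{ZLi}.

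For $F\in\CC$ put $|F|=\sum_{p=0}^nh(\OO(p),F)$.
By Beilinson's resolution, $F$ is an iterated extension of the objects $R\Gamma(F(-p))\otimes\Omega^p(p)[p]$, $0\le p\le n$.
Call a subset of $\CC$ \emph{small} if $|F|$ is bounded on it and its members have homology in a fixed finite range of degrees.
Its members are then iterated extensions of boundedly many objects from a fixed finite set.
By Lemma~\ref{lem:limited}, an exact functor $\CC\to\DD$ takes small sets to limited sets, and $U_V$ takes limited sets with homology in a fixed finite range to small sets.

\begin{lemma}\label{lem:standard}
Let $\sigma=(Z,\cP)$ be standard.
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item If $F\in\cP(<1)$, its derived dual $F^\vee$ lies in $\CC_{\ge1-n}$.
\item For $d\in\Z$ one has $\hC_{\ge d+n}\subseteq\hP(>d)\subseteq\hC_{\ge d}$.
\item The functions $m_\sigma$ and $|\cdot|$ are bounded by constant multiples of each other.
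A set is small if and only if its masses and HN phases are bounded.
\item For every exact functor $\Phi:\CC\to\CC$ there is a constant $C$ with $m_\sigma(\Phi F)\le C|F|$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $F\in\cP(>0)$, then $\Hom(F,\OO_x[i])=0$ for all $i<0$ and all $x$, so $F\in\CC_{\ge0}$.
If $F\in\cP(<1)$, then $\Hom(F^\vee,\OO_x[-n-i])=\Hom(\OO_x[i],F)=0$ for $i\ge0$.
This gives (1), and hence $F\in\CC_{\le n-1}$.
Taking orthogonals and colimits yields (2).
It also shows that bounds on phases are equivalent to bounds on homological degrees.
Beilinson's filtration and subadditivity give (4), and in particular $m_\sigma\le C|\cdot|$.
Conversely, a semistable $F$ has a bounded number of nonzero groups $\Hom(\OO(p),F[i])$, so $|F|\le Cm_\sigma(F)$.
Summing over HN factors proves (3).
\end{proof}

The first assertion of the next lemma is the argument of \cite[Proposition~3.5]{ZLi}.
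We shall also need the mass estimate.

\begin{lemma}\label{lem:overlap}
Let $\sigma=(Z,\cP)$ be a rotation of a standard stability condition, and let $0<\kappa<1$.
Let $F'\to F\to F''$ be a triangle in $\hC$ with
\[
F\in\CC,\qquad F'\in\hP(>s),\qquad F''\in\hP(\le s+1-\kappa).
\]
Then $F''\in\CC$, its HN phases are at least $\phi^-(F)$, and $m_\sigma(F'')\le 2m_\sigma(F)/\sin(\pi\kappa/4)$.
\end{lemma}

\begin{proof}
Choose $d\in(s-\frac\kappa2,s]$ with $\HH=\cP((d,d+1])$ noetherian, and rotate so that $d=0$.
Then $F'\in\hP(>0)$ and $F''\in\hP(\le1-\frac\kappa2)$.
Therefore $F$ and $F''$ have the same truncation in $\hP(\le0)$.
The remaining part $Q$ of $F''$ lies in the extended heart, and by the long exact sequence it is a quotient of $H=H^0_\HH(F)$.
Thus $Q\in\HH$, which proves the first two assertions.

It remains to bound $m_\sigma(Q)$.
Let $K=\ker(H\to Q)$, and let $K_+\subseteq H_+$ be the parts of $K$ and $H$ with phases $>\frac12$.
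Since $H_+/K_+\in\cP((\frac12,1])$, we have $\Re Z(K)\ge\Re Z(K_+)\ge\Re Z(H_+)$.
Hence
\[
\Re Z(Q)\le\Re Z(H/H_+)\le m_\sigma(H),\qquad \Im Z(Q)\le\Im Z(H)\le m_\sigma(H).
\]
Put $\theta=\frac\pi2(1-\frac\kappa2)$.
As $Q\in\cP((0,1-\frac\kappa2])$, we obtain
\[
\sin(\pi\kappa/4)\,m_\sigma(Q)=\cos\theta\cdot m_\sigma(Q)\le\Re(e^{-i\theta}Z(Q))\le2m_\sigma(H).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:ambient}
For every coherent sheaf $K$ on $\PP$ and every $m_0\in\Z$, there is a standard stability condition such that
\[
K\otimes^{\mathbf L}\cP(>c)\subseteq\cP(>c-\eps)\quad(c\in\R),\qquad \OO(-m)\in\cP(>\tfrac34)\quad(m\le m_0).
\]
\end{proposition}

The second property is close to \cite[Corollary~3.7]{Xu} and to the study of line bundles in \cite[Section~4]{LLLMPSZ}.
We give a direct proof.

\begin{proof}
Resolve $K$ by a finite complex of sums of line bundles.
Theorem~\ref{thm:input} then gives a standard $\sigma$ with the first property, which is unaffected by twisting $\sigma$ by a line bundle.
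It suffices to prove the following claim: for every linear subspace $\Lambda\subseteq\PP$ and every $0<\kappa<\frac12$, one has $\OO_\Lambda(j)\in\cP(>1-2\kappa)$ for $j\gg0$.

This is clear for a point.
Otherwise let $\Lambda'$ be a hyperplane in $\Lambda$.
By induction there is $j_0$ with $\OO_{\Lambda'}(j)\in\cP(>1-\kappa)$ for $j>j_0$.
For such $j$, let $R_j$ be the part of $\OO_\Lambda(j)$ with phases $\le1-2\kappa$.
The fiber of the composite $\OO_\Lambda(j_0)\to\OO_\Lambda(j)\to R_j$ lies in $\cP(>-\kappa)$.
By Lemma~\ref{lem:overlap}, the $R_j$ form a small set.
Hence the complexes $N_j=R_j^\vee\otimes^{\mathbf L}\OO_\Lambda\otimes\omega_\PP$ form a limited set on $\PP$.
They lie in $\CC_{\ge1-n}$ by Lemma~\ref{lem:standard}(1).
Serre duality and Lemma~\ref{lem:limited}(1) now give
\[
\Hom(\OO_\Lambda(j),R_j)^*=H^n(\PP,N_j(j))=0\qquad(j\gg0),
\]
because only higher cohomology of the homology sheaves of $N_j(j)$ contributes.
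Thus $R_j=0$.
\end{proof}

\subsection{The choice of levels}\label{subsec:levels}
For $j\ge0$ and $c\in\R$, put
\[
\psi_j=j\left(n+\tfrac32\right),\qquad d_j(c)=\lfloor c+\psi_j\rfloor.
\]
\emph{Level $j$} will consist of a bundle $V_j\in\fV$, with $V_j>V_{j-1}$ if $j\ge1$, and a standard stability condition $(Z_j^\circ,\cP_j^\circ)$.
We denote by $L_j,U_j,J_j,\Gamma_j,I_j$ the functors attached to $V_j$, and set $U_{-1}=0$, $\Gamma_{-1}=0$, $I_{-1}=\id$.
We work with the rotated stability condition
\[
Z_j=e^{-i\pi\psi_j}Z_j^\circ,\qquad \cP_j(\phi)=\cP_j^\circ(\phi+\psi_j),
\]
whose mass is written $m_j$.
Every level is required to satisfy
\begin{equation}\label{eq:monad}
U_jL_j\,\cP_j(>c)\subseteq\cP_j(>c-\eps)\qquad(c\in\R).
\end{equation}
Independently of all choices, Lemma~\ref{lem:standard}(2) gives
\begin{equation}\label{eq:jump}
\hC_{\ge d_{j+1}(c)}\subseteq\hP_j(>c)\subseteq\hC_{\ge d_j(c)}.
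\end{equation}

The following definition and lemma involve only the levels $0,\dots,j$.

\begin{definition}
A \emph{$j$-cut} is a triangle $F'\to E\to F''$ in $\hD$ with $E\in\cS_j$ such that, for some $a\in[0,1)$,
\[
U_lI_{l-1}F'\in\hP_l(>a-\eps),\qquad U_lF''\in\hP_l(\le a+\tfrac14)\qquad(0\le l\le j).
\]
\end{definition}

\begin{lemma}\label{lem:apriori}
Let $0\le l\le j$.
As the triangle ranges over all $j$-cuts, the objects $U_lF'$ form a small subset of $\CC$, and the objects $N_l=\Cone(\Gamma_lF'\to E)$ form a limited set.
\end{lemma}

\begin{proof}
We use induction on $l$, starting from the limited set of objects $N_{-1}=E$.
The octahedral axiom gives a triangle
\[
U_lI_{l-1}F'\longrightarrow U_lN_{l-1}\longrightarrow U_lF''.
\]
Let $e=d_{l+1}(2)$.
By \eqref{eq:jump}, $\tau_{\ge e}U_lN_{l-1}\in\hP_l(>2)$.
Hence the second map factors through $\tau_{<e}U_lN_{l-1}$, and the fiber of the resulting map lies in $\hP_l(>a-\eps)$.
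The objects $\tau_{<e}U_lN_{l-1}$ form a small set by the inductive hypothesis.
By Lemma~\ref{lem:overlap} with $\kappa=\frac12$, so do the $U_lF''$, and therefore so do the $U_lF'$.

In particular, all $U_lF'$ lie in one $\CC_{\ge d}$.
For fixed $s$, the objects $\Gamma_l^sF'$ form a limited set by Lemma~\ref{lem:tower}(3).
By Lemma~\ref{lem:tower}(2), $\Gamma_lF'$ lies in $\hD_{\ge d}$ and has the same homology as $\Gamma^s_lF'$ in degrees $<d+s-1$.
Thus the $\Gamma_lF'$, and hence the $N_l$, form a limited set.
\end{proof}

We now choose the levels recursively.
Once the levels $0,\dots,j$ are fixed, let $\cN_j$ be the limited set of all cones $N_j$ arising from $j$-cuts.
We \emph{record at stage $j$} a sequence of cells for each of the limited sets
\[
\cS_j\subseteq\hD_{\ge-j},\qquad \tau_{\ge d}\,\cN_j\subseteq\hD_{\ge d}\quad\bigl(d\in\{d_{j+1}(a):0\le a<1\}\bigr).
\]
There are at most three such sets.

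To choose level $l$, consider the cells $P_i=L_V(\OO(-m)^{\oplus s})$ with $i\le\psi_{l+1}+1$ recorded at the stages $j<l$.
They are finite in number.
Choose first $V_l$, and then $(Z_l^\circ,\cP^\circ_l)$ by Proposition~\ref{prop:ambient}, so that \eqref{eq:monad} holds and
\begin{equation}\label{eq:choice}
V\le V_l,\qquad\OO(-m)\in\cP_l^\circ(>\tfrac34)\qquad\text{for each of these cells.}
\end{equation}
The bundle $V_0$ is arbitrary.

\subsection{Coherence of the generated cuts}
For $c\in\R$, let $\hA_c\subseteq\hD$ be the aisle generated by all $L_j\cP_j(>c)$, $j\ge0$.
By adjunction, its right orthogonal is
\[
\hB_c=\{M\in\hD:\ U_jM\in\hP_j(\le c)\text{ for all }j\}.
\]
The aisles decrease with $c$, and $\hA_{c+1}=\hA_c[1]$.

\begin{lemma}\label{lem:aisle}
Let $j\ge0$ and $c\in\R$.
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item $I_{j-1}\hA_c\subseteq\hA_c\cap\hD_{\ge d_j(c)}$.
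\item $U_jI_{j-1}\hA_c\subseteq\hP_j(>c-\eps)$.
\item If $P_i$ is a cell recorded at stage $j$, $c\le\frac54$ and $c+\psi_{j+1}\le i+\frac34$, then $P_i[i]\in\hA_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to check (1) and (2) on a generator $M=L_lF$ with $F\in\cP_l(>c)$.
If $l<j$, then $M$ is a summand of $L_{j-1}F$, so $I_{j-1}M=0$.
Suppose $l\ge j$.
Then $M\in\hD_{\ge d_l(c)}$ by \eqref{eq:jump}.
For $j\ge1$, Lemma~\ref{lem:tower}(2) with $s=0$ places $\Gamma_{j-1}M$ in the aisle generated by $L_{j-1}(\CC_{\ge d_l(c)})$.
This aisle lies in $\hA_c$ by \eqref{eq:jump}.
Therefore
\[
I_{j-1}M\in\hA_c\cap\hD_{\ge d_l(c)},
\]
which also holds for $j=0$.
This proves (1), and by \eqref{eq:jump} it proves (2) when $l>j$.

For $l=j=0$, assertion (2) is \eqref{eq:monad}.
For $l=j\ge1$, the object $U_j(L_{j-1}U_{j-1})^tM[t]$ is a summand of
\[
(U_jL_j)^{t+1}F[t]\in\cP_j(>c+t-(t+1)\eps)\subseteq\cP_j(>c-\eps).
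\]
Lemma~\ref{lem:tower}(3) and passage to the colimit give (2).

For (3), let $l\ge j+1$ be maximal with $c+\psi_l\le i+\frac34$.
Then $i<\psi_{l+1}+\frac12$, so \eqref{eq:choice} applies to $P_i=L_V(\OO(-m)^{\oplus s})$.
It gives $\OO(-m)[i]\in\cP_l(>c)$, and $P_i[i]$ is a summand of a generator of $\hA_c$.
\end{proof}

Let $E\in\DD$ and $a\in[0,1)$.
We say that $j$ is a \emph{stopping level} for $(E,a)$ if
\[
E\in\cS_j\qquad\text{and}\qquad a+\psi_{j+1}<d_{j+1}(a)+\tfrac12.
\]
Stopping levels exist because $\psi_{j+2}-\psi_{j+1}\in\frac12+\Z$.
An \emph{approximate truncation} of $E$ at $a$ is a triangle $F'\to E\to F''$ with $F'\in\hA_a$ and $F''\in\hB_{a+1/4}$.
By Lemma~\ref{lem:aisle}(2), it is a $j$-cut whenever $E\in\cS_j$.

\begin{proposition}\label{prop:stop}
Let $j$ be a stopping level for $(E,a)$.
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item Every approximate truncation of $E$ at $a$ has its terms in $\DD$.
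\item Suppose that in $F_1'\to F_2'\to E$ both maps to $E$ belong to approximate truncations at $a$.
If $U_jF_1'\to U_jF_2'$ is an isomorphism, so is $F_1'\to F_2'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F'\to E\to F''$ be an approximate truncation, and put $d=d_{j+1}(a)$.
The object $N=\Cone(\Gamma_jF'\to E)$ belongs to $\cN_j$ and sits in a triangle
\[
I_jF'\xrightarrow{\ u\ }N\longrightarrow F''.
\]
We claim that $u$ identifies $I_jF'$ with the \emph{standard} truncation $v:\tau_{\ge d}N\to N$.

By Lemma~\ref{lem:aisle}(1), $I_jF'\in\hA_a\cap\hD_{\ge d}$.
Hence $u=v\alpha$ for some $\alpha$.
Since $j$ is a stopping level, $a+\frac14+\psi_{j+1}<d+\frac34$.
Lemma~\ref{lem:aisle}(3) therefore applies to all cells recorded for $\tau_{\ge d}\,\cN_j$, and gives $\tau_{\ge d}N\in\hA_{a+1/4}$.
So $\tau_{\ge d}N$ has no nonzero maps to $F''$, and $v=u\beta$ for some $\beta$.
The universal property of $v$ gives $\alpha\beta=\id$.
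The map $\beta\alpha-\id$ factors through $F''[-1]\in\hB_a$, so it vanishes.
This proves the claim.

It follows that $F''\simeq\tau_{<d}N$ is bounded and coherent, which gives (1).
In (2), the map $\Gamma_jF_1'\to\Gamma_jF_2'$ is an isomorphism by Lemma~\ref{lem:tower}(1).
The two cones $N$ are thereby identified, and the claim shows that $I_jF_1'\to I_jF_2'$ is an isomorphism as well.
\end{proof}

\begin{corollary}\label{cor:coherence}
The pairs $(\sA_c,\sB_c)=(\hA_c\cap\DD,\hB_c\cap\DD)$ are bounded $t$-structures on $\DD$.
\end{corollary}

\begin{proof}
After a shift we may assume $c\in[0,1)$.
The truncation triangle of $E\in\DD$ is then an approximate truncation, so it lies in $\DD$.
If $E\in\cS_j$, Lemma~\ref{lem:aisle}(3) applied to the cells of $\cS_j$ gives $E\in\sA_{-j-\psi_{j+1}}$.
Since $\hA_c\subseteq\hD_{\ge\lfloor c\rfloor}$, we also have $E\in\sB_{j+1}$.
\end{proof}

\subsection{Finite length and a slicing}
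Say that an extension-closed subcategory $\cE\subseteq\DD$ has \emph{bounded filtrations} if, for each $E\in\cE$, the filtrations of $E$ with factors in $\cE$ have bounded length.

\begin{proposition}\label{prop:length}
For every $a\in\R$, the category $\cE=\sA_a\cap\sB_{a+1/4}$ has bounded filtrations.
\end{proposition}

\begin{proof}
We may assume $a\in[0,1)$.
Fix $E\in\cE$ and a stopping level $j$ for $(E,a)$.
Let $0=F_0\to\dots\to F_q=E$ be a filtration with factors $G_s\in\cE$.
Each map $F_s\to E$ belongs to an approximate truncation.
Hence $U_jG_s\ne0$ for all $s$ by Proposition~\ref{prop:stop}(2).

For $0\le l\le j$ consider the additive function $\rho_l=\Re(e^{-i\pi a}Z_l\circ U_l)$.
By Lemma~\ref{lem:apriori}, the numbers $\rho_l(F_s)$ are bounded independently of the filtration.
If $U_{l-1}G_s=0$, then $I_{l-1}G_s=G_s$, and Lemma~\ref{lem:aisle}(2) gives
\[
U_lG_s\in\cP_l((a-\eps,a+\tfrac14]).
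\]
Since $Z_l$ has discrete image, either $U_lG_s=0$ or $\rho_l(G_s)$ exceeds a fixed positive constant.
Thus there is an integer $r_l$, independent of the filtration, with the following property: in any string of consecutive factors killed by $U_{l-1}$, at most $r_l$ factors are not killed by $U_l$.

Let $q_l$ be the maximal length of a string of consecutive factors killed by $U_{l-1}$.
Then $q_0=q$, $q_{j+1}=0$ and $q_l+1\le(r_l+1)(q_{l+1}+1)$.
Therefore $q<\prod_{l=0}^j(r_l+1)$.
\end{proof}

The next lemma abstracts the proof of \cite[Proposition~3.6]{ZLi}.

\begin{lemma}\label{lem:slicing}
Let $(\sA'_c,\sB'_c)_{c\in\R}$ be bounded $t$-structures on $\DD$ with decreasing aisles and $\sA'_{c+1}=\sA'_c[1]$.
Suppose that, for some $0<w<1$, all $\sA'_a\cap\sB'_{a+w}$ have bounded filtrations.
Then the categories $\bigcap_{a<\phi<b}(\sA'_a\cap\sB'_b)$, $\phi\in\R$, form a locally finite slicing.
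\end{lemma}

\begin{proof}
The shift and orthogonality axioms are immediate.
Fix $E$, and let $E_c\in\sA'_c$ be its truncation.
For $a<b$, the cone $E_{a,b}$ of $E_b\to E_a$ lies in $\sA'_a\cap\sB'_b$.
If it vanishes, then $E_c$ is constant for $c\in[a,b]$.
A subdivision of $[a,a+w]$ gives a filtration of $E_{a,a+w}$ whose factors are the nonzero cones, so their number is bounded.
Also $E_c=E$ for $c\ll0$ and $E_c=0$ for $c\gg0$.
Hence $E_c$ is locally constant outside a finite set of values of $c$.
At such a value $\phi$, the object $E_{a,b}$ is independent of $a<\phi<b$ close to $\phi$, so it belongs to the slice at $\phi$.
These objects give an HN filtration of $E$.
Finally, the interval category of $(a,a+w)$ lies in $\sA'_a\cap\sB'_{a+w}$, so it has finite length.
\end{proof}

By Corollary~\ref{cor:coherence} and Proposition~\ref{prop:length}, we obtain a slicing
\[
\cQ(\phi)=\bigcap_{a<\phi<b}(\sA_a\cap\sB_b),
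\]
and every $\cQ((a,a+\frac14))$ has bounded filtrations.

\section{Calibration and numerical support}

\subsection{The central charge}
For $E\in\cQ(\phi)$, the object $U_lE$ lies in $\cP_l(\le\phi)$, but it may have phases far below $\phi$.
We show that this part is controlled by the preceding level.

\begin{lemma}\label{lem:error}
There are constants $C_l>0$, $l\ge1$, with the following property.
Let $E\in\cQ(\phi)$, and let $R_l$ be the part of $U_lE$ with $\cP_l$-phases $\le\phi-3\eps$.
Then $R_0=0$ and $m_l(R_l)\le C_l\,m_{l-1}(U_{l-1}E)$ for $l\ge1$.
\end{lemma}

\begin{proof}
After a shift, $\phi-\eps\in[0,1)$.
Then $E\in\sA_{\phi-\eps}\subseteq\hD_{\ge0}$, and $U_lI_{l-1}E\in\hP_l(>\phi-2\eps)$ by Lemma~\ref{lem:aisle}(2).
This settles $l=0$.

Let $l\ge1$ and $s=d_{l+1}(1)$.
The fiber of $J^s_{l-1}E\to I_{l-1}E$ lies in $\hD_{\ge s}$, so \eqref{eq:jump} gives $U_lJ^s_{l-1}E\in\cP_l(>\phi-2\eps)$.
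Consequently the fiber of the composite
\[
U_l\Gamma^s_{l-1}E\longrightarrow U_lE\longrightarrow R_l
\]
lies in $\cP_l(>\phi-1-2\eps)$.
Lemma~\ref{lem:overlap} with $\kappa=\eps$ bounds $m_l(R_l)$ by a constant multiple of $m_l(U_l\Gamma^s_{l-1}E)$.
By Lemma~\ref{lem:tower}(3), $U_l\Gamma^s_{l-1}E$ is an iterated extension of the images of $U_{l-1}E$ under $2^s-1$ fixed exact endofunctors of $\CC$.
We conclude by Lemma~\ref{lem:standard}(3) and (4).
\end{proof}

Put $\eta_0=1$.
For $l\ge1$, choose $\eta_l>0$ successively so that
\begin{equation}\label{eq:weights}
\eta_lC_l\le\eps\eta_{l-1},\qquad \eta_l\,m_l(U_lE)\le2^{-l}\quad\text{for all }E\in\cS_l.
\end{equation}
This is possible because $U_l\cS_l$ is small.
For $E\in\DD$ define
\[
W(E)=\sum_{l\ge0}\eta_lZ_l(U_lE),\qquad \mu(E)=\sum_{l\ge0}\eta_l\,m_l(U_lE).
\]
Both series converge absolutely.
The function $\mu$ is subadditive on triangles and positive on nonzero objects.
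Each $Z_l\circ U_l$ is a linear combination of the functionals $\chi(L_l\OO(p),-)$, so $W$ factors through $\Knum(\DD)$.

\begin{corollary}\label{cor:charge}
Put $\delta=\frac1{20}$.
If $0\ne E\in\cQ(\phi)$, then $|W(E)|\ge\frac78\mu(E)$, and $W(E)$ has phase in $(\phi-\delta,\phi+\delta)$.
\end{corollary}

\begin{proof}
Summing over the HN factors of $U_lE$ gives
\[
|e^{-i\pi\phi}Z_l(U_lE)-m_l(U_lE)|\le3\pi\eps\,m_l(U_lE)+2m_l(R_l).
\]
By Lemma~\ref{lem:error} and \eqref{eq:weights},
\[
|e^{-i\pi\phi}W(E)-\mu(E)|\le(3\pi+2)\eps\,\mu(E)\le\tfrac18\mu(E).
\]
It remains to note that $\frac18<\sin(\pi\delta)$.
\end{proof}

\subsection{Phase calibration without discreteness}
The following result is proved in \cite[Theorem~4.1]{ZLi} for a discrete charge, along the lines of \cite[Section~7]{Bri}.
Our charge need not be discrete, so we include a proof.
It uses numerical torsion pairs as in \cite[Section~3]{BKT}.

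\begin{theorem}\label{thm:calibration}
There is a locally finite stability condition $\tau=(W,\cR)$ on $\DD$ such that $\cR(\phi)\subseteq\cQ([\phi-\delta,\phi+\delta])$ for all $\phi$.
\end{theorem}

\begin{proof}
For $t\in\R$ put $w_t=\Im(e^{-i\pi t}W)$ and $\cE_t=\cQ((t-\delta,t+\delta))$.
Strict subobjects and quotients in $\cE_t$ correspond to triangles with all terms in $\cE_t$.
Let $\cT_t\subseteq\cE_t$ consist of the objects whose nonzero strict quotients all have $w_t>0$.
Let $\cF_t\subseteq\cE_t$ consist of those whose strict subobjects all have $w_t\le0$.

\emph{Step 1.}
Let $\HH=\cQ((u-\frac12,u+\frac12])$ with $|u-t|\le2\delta$.
We show that the conditions defining $\cT_t$ and $\cF_t$ hold for all nonzero quotients, respectively all subobjects, in $\HH$.

By Corollary~\ref{cor:charge}, $w_t$ is positive on the nonzero objects of $\HH\cap\cQ(\ge t+\delta)$ and negative on those of $\HH\cap\cQ(\le t-\delta)$.
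Let $S$ be a subobject in $\HH$ of $E\in\cE_t$.
Let $S_1\subseteq S$ be the part with phases $>t-\delta$, and let $S'/S_1\subseteq E/S_1$ be the part with phases $\ge t+\delta$.
Then $S'$ is a strict subobject of $E$, and
\[
w_t(S')=w_t(S)-w_t(S/S_1)+w_t(S'/S_1)\ge w_t(S),
\]
with equality only if $S'=S$.
This proves both assertions.
In particular, $\cT_t$ is closed under extensions.

\emph{Step 2.}
We show that $\cE_t=\cT_t*\cF_t$, where $*$ denotes the extension product.
Since $\cE_t$ has finite length, $E\in\cE_t$ has a strict subobject $T$ maximal among those in $\cT_t$.
If $E/T\notin\cF_t$, choose a minimal strict subobject $S\subseteq E/T$ with $w_t(S)>0$.
By minimality $S\in\cT_t$, and the preimage of $S$ contradicts the maximality of $T$.

\emph{Step 3.}
Put
\[
\sA'_t=\cQ(\ge t+\delta)*\cT_t,\qquad \sB'_t=\cF_t*\cQ(\le t-\delta).
\]
Step 2 gives $\DD=\sA'_t*\sB'_t$, and the definition is compatible with shifts.
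We claim that $\Hom(\sA'_t,\sB'_s)=0$ for $s\le t$.
The only case not settled by $\cQ$-phases is a map from $\cT_t$ to $\cF_s$ with $t-s<2\delta$.
If it is nonzero, its image $G$ in $\cQ((t-\frac12,t+\frac12])$ lies in $\cQ((t-\delta,s+\delta))$.
So $W(G)$ is nonzero and has phase in $(t-2\delta,s+2\delta)$.
By Step 1, $w_t(G)>0\ge w_s(G)$.
The phase is therefore both $>t$ and $\le s$, which is absurd.

It follows that the pairs $(\sA'_t,\sB'_t)$ are bounded $t$-structures with decreasing aisles.
The category $\sA'_a\cap\sB'_{a+1/8}$ lies in $\cQ((a-\delta,a+\frac18+\delta))$, so it has bounded filtrations.
Lemma~\ref{lem:slicing} gives a locally finite slicing $\cR$ with $\cR(\phi)\subseteq\cQ([\phi-\delta,\phi+\delta])$.

Let $0\ne E\in\cR(\phi)$.
Then $W(E)$ is nonzero with phase in $(\phi-2\delta,\phi+2\delta)$.
For $a<\phi<b$ close to $\phi$, the descriptions of $\sA'_a$ and $\sB'_b$ give $w_a(E)>0\ge w_b(E)$.
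Hence this phase is $\phi$.
\end{proof}

\subsection{The mass--Hom bound and full numerical support}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\tau=(W,\cR)$ be as in Theorem~\ref{thm:calibration}.
Let $E\in\cR(\phi)$ have $\cQ$-HN factors $E_s$.
The phase of each $W(E_s)$ is within $2\delta$ of $\phi$, so Corollary~\ref{cor:charge} gives
\[
|W(E)|\ge\cos(2\pi\delta)\sum_s|W(E_s)|\ge\tfrac78\cos(2\pi\delta)\,\mu(E)\ge\tfrac12\mu(E).
\]
By subadditivity, $\mu\le2m_\tau$ on all of $\DD$.
Adjunction and Lemma~\ref{lem:standard}(3) now give constants $C_l'$ with
\[
\sum_{p=0}^nh(L_l\OO(p),E)=|U_lE|\le C_l'\,m_l(U_lE)\le2C_l'\eta_l^{-1}m_\tau(E)\qquad(E\in\DD).
\]
The objects $T$ for which $h(T,-)$ is bounded by a multiple of $m_\tau$ form a thick subcategory.
It contains all $L_l\OO(p)$ with $0\le p\le n$, and hence it contains $\Perf$.
Thus $\tau$ satisfies a mass--Hom bound.
Since $W$ factors through $\Knum(\DD)$, Lemma~\ref{lem:cheng} completes the proof.
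\end{proof}

\section{Discreteness of the central charge}

\subsection{The case of one level}

\begin{proposition}\label{prop:one}
Suppose that $U_V$ is conservative for some $V\in\fV$, as happens when $\XX$ is a projective scheme.
Then the stability condition in Theorem~\ref{thm:main} can be chosen so that $W$ takes values in $\Z[i]$ and the objects of $\cR((0,1])$ have homology in a fixed finite range of degrees.
\end{proposition}

\begin{proof}
Take $V_0=V$, and put $\eta_l=0$ for $l\ge1$.
Then \eqref{eq:weights} holds, $\mu$ is positive on nonzero objects, and the objects $L_0\OO(p)$ generate $\Perf$.
The preceding proof therefore applies with $W=Z_0\circ U_0$, and it remains to clear denominators.
By Lemma~\ref{lem:error}, $U_0\cR((0,1])\subseteq\cP_0([-1,2])$.
As $U_0$ is $t$-exact and conservative, this bounds the homological degrees.
\end{proof}

\subsection{Smooth stacks}
Let $k$ be algebraically closed of characteristic zero, and let a reductive group $G$ act on a smooth variety $Y'$ with good quotient $X$.
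By \cite[Theorem~1.1.2]{SV}, there is a semiorthogonal decomposition
\begin{equation}\label{eq:sod}
\Db([Y'/G])=\langle\dots,\DD_2,\DD_1,\DD_0\rangle,\qquad \Hom(\DD_i,\DD_j)=0\quad(i<j),
\end{equation}
in which every object has finitely many nonzero components.
Here $\DD_i\simeq\Db(X,\Lambda_i)$, where $\Lambda_i$ is a sheaf of algebras of finite global dimension on affine open subsets.
It is coherent on a quotient of the fixed locus of a one-parameter subgroup.
That quotient is finite over $X$ by \cite{Luna}, so $\Lambda_i$ is coherent on $X$.

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
We may assume that $\XX=[Y/\GL_r]$ is connected and that $\cA$ has degree $d$.
Let $Y'\to Y$ be the $\mathrm{PGL}_d$-torsor of trivializations of $\cA$, and let $G=\GL_r\times\mathrm{SL}_d$.
Then $[Y'/G]$ is a $\mu_d$-gerbe over $\XX$ with the same good moduli space $X$, and $\Db(\XX,\cA)$ is an orthogonal direct factor of its derived category.
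All the required properties pass to such a factor.
So we may replace $\DD$ by the category \eqref{eq:sod}, for which $\Perf=\DD$.

\emph{Step 1.}
Proposition~\ref{prop:one} gives a stability condition $(W_i,\cR_i)$ on each $\DD_i$.
Apply Section~\ref{subsec:adj} to $(X,\Lambda_i)$ with $V=\OO_X$.
The maps $J^sE\to J^{s+1}E$ vanish on homology.
Coherent $\Lambda_i$-modules have injective dimension at most some $g$ in the category of quasi-coherent modules.
By a Cartan--Eilenberg resolution, every object of $\DD_i$ is an iterated extension of $g+1$ sums of shifted injectives.
A map into such a sum is determined by its effect on homology.
So $E\to J^{g+1}E$ is zero (compare \cite[Section~8]{Chr}), and $E$ is a summand of $\Gamma^{g+1}E$.

By Lemma~\ref{lem:tower}(3) and Beilinson's filtration, $G_i=\bigoplus_pL\Omega^p(p)$ is therefore a strong generator of $\DD_i$.
Moreover, the objects of $\cR_i((0,1])$ are summands of iterated extensions of finitely many fixed shifts of $G_i$.
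By \cite[Theorem~1.3]{BV}, cohomological functors of finite type on an Ext-finite, idempotent complete category with a strong generator are representable.
Applying this to the opposite of $\DD_i$, we find for every $T\in\DD$ an object $T_i\in\DD_i$ with
\begin{equation}\label{eq:adjoint}
\Hom(T,-)|_{\DD_i}\simeq\Hom(T_i,-).
\end{equation}
In particular, there are constants $C_{ji}$ with $h(G_j,E)\le C_{ji}|W_i(E)|$ for all semistable $E\in\DD_i$.
Multiplying each $W_i$ by a positive integer, we arrange that $C_{ji}\le1$ for $j\le i$.

\emph{Step 2.}
We glue as in the simplest case of \cite{CP}.
Since $h(G_j,G_i)<\infty$, Step 1 shows that $\Hom(\cR_j(\phi),\cR_i(\phi'))=0$ once $\phi-\phi'$ exceeds a constant depending on $i$ and $j$.
Shifting the stability conditions on $\DD_1,\DD_2,\dots$ successively, we may assume that
\begin{equation}\label{eq:separated}
\Hom(\cR_j(\phi),\cR_i(\phi'))=0\qquad\text{whenever }i\ne j\text{ and }\phi'\le\phi+1.
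\end{equation}
Put $\cR(\phi)=\bigoplus_i\cR_i(\phi)$, and let $W=\sum_iW_i$ on $K_0(\DD)=\bigoplus_iK_0(\DD_i)$.

The HN filtrations of the components of an object give it a finite filtration with semistable factors.
By \eqref{eq:separated}, two adjacent factors from different components form a split extension unless their phases strictly decrease.
We can therefore reorder the factors and merge those of equal phase to obtain an HN filtration.
Thus $(W,\cR)$ is a stability condition with charge in $\Z[i]$.
It is locally finite because its charge is discrete \cite[Lemma~4.4]{BriK3}.
Each $G_j$ satisfies the mass--Hom bound with constant $\sup_iC_{ji}<\infty$, and the $G_j$ generate $\DD$ as a thick subcategory.

\emph{Step 3.}
By Lemma~\ref{lem:cheng}, it remains to see that $W$ is numerical.
Let $v=\sum v_i$ be numerically trivial, with $v_i\in K_0(\DD_i)$.
Suppose by induction that $v_j$ is numerically trivial in $\DD$ for $j<i$.
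For $T\in\DD_i$, semiorthogonality gives $\chi(T,v_i)=\chi(T,v)=0$.
Hence $W_i(v_i)=0$, and $v_i$ is numerically trivial in $\DD$ by \eqref{eq:adjoint}.
Thus $W(v)=0$.
\end{proof}

\begin{remark}
For any $T_1,\dots,T_s\in\DD$, the stability condition of Theorem~\ref{thm:smooth} has the support property with respect to the homomorphism
\[
\bigl(W,\chi(T_1,-),\dots,\chi(T_s,-)\bigr):K_0(\DD)\longrightarrow\Z[i]\oplus\Z^s.
\]
It is therefore also a stability condition under the finite-rank conventions of \cite{LLLMPSZ,ZLi}.
\end{remark}

\end{document}
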